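\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\H}{\operatorname{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
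\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{The Picard group of the surface of cuboids, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let~$S$ be the minimal resolution of the surface of cuboids. Stoll and Testa
  proved, with the help of a computer, that the geometric Picard group of~$S$ is
  a lattice of rank~64 and discriminant~$-2^{28}$, generated by 140 explicit curves.
  We give a short proof that needs no machine computation.

  The surface is birational to a quotient of the square of a curve of genus~5,
  so each divisor class acts on the Jacobian of that curve. We find the image
  and the kernel of this action by parity arguments, and we see directly that
  the known curves account for both.
\end{abstract}

\maketitle

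\section{Introduction}

The edges $a_1, a_2, a_3$, face diagonals $b_1, b_2, b_3$ and space diagonal~$c$
of a cuboid satisfy
\begin{equation} \label{E:S}
  a_1^2 + a_2^2 + a_3^2 = c^2, \qquad a_k^2 + b_k^2 = c^2 \quad (k = 1,2,3).
\end{equation}
These equations cut out a surface $\bar{S} \subset \BP^6$ over~$\Q$ with 48~nodes,
and the classical problem of the rational cuboid asks for a rational point on it with
$a_1 a_2 a_3 \neq 0$. We write~$S$ for the minimal resolution of~$\bar{S}$.

Van Luijk~\cite{vL} described a set $\cG = \cG_0 \cup \cG_1 \cup \cG_2 \cup \cG_3$
of 140 curves on~$S$. Here $\cG_0$ consists of the 48 exceptional curves. The other
curves are the strict transforms of the components of the following hyperplane sections:
\begin{enumerate}[$\bullet$]
  \item $\cG_1$: the sections $c = 0$ and $a_k = 0$ (32 conics);
  \item $\cG_2$: the sections $b_k = 0$ (12 curves of genus~1);
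  \item $\cG_3$: the sections $a_k = \pm ic$ and $a_j = \pm a_k$ with $j \neq k$
        (48 curves of genus~1).
\end{enumerate}
We give a new proof of the main result of~\cite{ST}.

\begin{theorem}[Stoll--Testa] \label{T:main}
  The group $\Pic S_{\Qbar}$ is free abelian of rank $64 = \dim \H^{1,1}(S(\C))$
  and is generated by the curves in~$\cG$. Its intersection form has
  discriminant~$-2^{28}$.
\end{theorem}

This also determines $\Pic S_{\Qbar}$ as a Galois module; see Corollary~\ref{C:Galois}.

The proof starts from an isomorphism $\bar{S} \cong (X \times X)/G$, where $X$ is a curve
of genus~5 and $G \cong (\Z/2\Z)^3$ (Section~\ref{S:quot}). A divisor on~$S$ gives a
correspondence on~$X$, and hence an endomorphism of the Jacobian~$J$ of~$X$ commuting
with~$G$. This defines a homomorphism
\[ f \colon \Pic S \To \End_G J \subset \Mat_2(\C) \times \C^3, \]
whose values on~$\cG$ can be read off from the equations (Section~\ref{S:corr}).
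The image of~$f$ lies between a lattice $\Omega \cong D_4 \oplus D_4 \oplus \Z^6$
and~$2\Omega$, and one congruence modulo~4 locates it (Section~\ref{S:image}).
The kernel is generated by $\cG_0$, $\cG_2$ and three sums of four conics
(Section~\ref{S:Pic}). Generation, freeness and the discriminant all follow.
The only inputs beyond basic surface theory are textbook facts on correspondences
and on unramified double covers of Riemann surfaces, stated where they are used.

In~\cite{ST}, the rank and discriminant of the span of~$\cG$ come from a computer
calculation of the $140 \times 140$ intersection matrix. A second computer calculation,
of the vectors modulo~2 fixed by a Sylow 2-subgroup of a group of geometric and Galois
symmetries, reduces saturation to the primitivity of the canonical class. That is proved
by studying a hypothetical half-canonical linear system, and torsion is excluded by
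a Lefschetz theorem for singular complete intersections. None of these steps is needed here.

The description of~$\bar{S}$ as a quotient is due to Beauville~\cite{Be1} and to Freitag
and Salvati Manni~\cite{FM}. That the curves in $\cG_1$ and~$\cG_3$ come from graphs of
automorphisms of~$X$ is noted in \cite[\S2]{FM} and \cite[\S7]{ST}. The work closest to
ours is \cite[\S5]{Be2}, where Beauville reproves the statement on the rank by finding
the algebra $\Mat_2(\Q(\sqrt{-2})) \times \Q(i)^3$ of equivariant endomorphisms of~$J$.
His argument works up to isogeny, and it does not address generators or the discriminant.
What we add is the integral analysis of Sections \ref{S:image} and~\ref{S:Pic}.
In~\cite{HY}, Horie and Yamauchi compute the $L$-function of~$S$, taking
Theorem~\ref{T:main} as an input.

Our tools have been used in other settings. Ulmer~\cite{Ul} describes divisors on cyclic
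quotients of products of curves by equivariant homomorphisms of Jacobians.
The commutators in Section~\ref{S:Pic} are the usual obstruction to linearizing an
invariant line bundle; see \cite{Mu, Do}, and~\cite{CKKL} for a recent application to
quotients of products. Recording parities along $(-2)$-curves is familiar from Kummer
surfaces~\cite{Ni}.

\section{The cuboid surface as a quotient} \label{S:quot}

We work over~$\C$ unless we say otherwise. It is convenient to write the construction
of \cite{Be1, FM} in terms of the quaternion units
\[ e_0 = \begin{pmatrix} 1 & 0 \\ 0 & 1 \end{pmatrix}, \quad
   e_1 = \begin{pmatrix} i & 0 \\ 0 & -i \end{pmatrix}, \quad
   e_2 = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \quad
   e_3 = \begin{pmatrix} 0 & i \\ i & 0 \end{pmatrix}. \]
For $z = (x,y)$ and $z' = (x',y')$ in~$\C^2$, put $[z,z'] = xy' - yx'$ and
$q_k(z) = [e_k z, z]$, so that
\[ q_1 = 2ixy, \qquad q_2 = x^2 + y^2, \qquad q_3 = i(y^2 - x^2). \]
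These forms have six distinct zeros in~$\BP^1$. Therefore
\[ X \colon \quad u_k^2 = q_k(z) \qquad (k = 1,2,3) \]
is a smooth canonical curve of genus~5 in~$\BP^4$. Let $s_k$ be the sign change of~$u_k$,
and let $G = \langle s_1, s_2, s_3 \rangle$; then $X/G = \BP^1$.
The set $P_k = \{u_k = 0\} \subset X$ consists of two $G$-orbits of four points, with
stabilizer $\langle s_k \rangle$. Outside $P_1 \cup P_2 \cup P_3$ the action is free.
We let $G$ act diagonally on $X \times X$, and we mark the coordinates of the second
factor with primes.

\begin{lemma} \label{L:quot}
  The formulas $c = [z,z']$, $a_k = i[e_k z, z']$, $b_k = u_k u'_k$ define an isomorphism
  $(X \times X)/G \cong \bar{S}$.
\end{lemma}

\begin{proof}
  The forms
  \[ c = xy' - yx', \quad a_1 = -(xy' + yx'), \quad a_2 = i(xx' + yy'), \quad a_3 = xx' - yy' \]
  give a Segre embedding of $\BP^1 \times \BP^1$ as the quadric
  $a_1^2 + a_2^2 + a_3^2 = c^2$, and they satisfy $c^2 - a_k^2 = q_k(z) q_k(z')$.
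  Over a standard affine chart of $\BP^1 \times \BP^1$, the coordinate ring of
  $X \times X$ is free on the squarefree monomials in the $u_k$ and~$u'_k$.
  The invariant ones are the squarefree monomials in the $u_k u'_k$. So the ring of
  invariants is obtained by adjoining elements $b_k$ with $b_k^2 = c^2 - a_k^2$,
  as in~\eqref{E:S}.
\end{proof}

At a point of $P_k \times P_k$, the involution $s_k$ acts as~$-1$ on the tangent space.
These points give 16~nodes of~$\bar{S}$ for each~$k$, and the quotient map is \'etale
elsewhere. Thus $S = Y/G$, where $\beta \colon Y \to X \times X$ is the blow-up of these
192~points. The letter~$E$ will always denote a curve in~$\cG_0$.

Given a divisor~$D$ on~$S$, discard its exceptional components and pull it back to get
a $G$-invariant divisor~$\tilde{D}$ on $X \times X$. This operation respects divisors of
functions, and $\tilde{D}$ determines~$D$ up to exceptional curves.

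\begin{lemma} \label{L:blowup}
  The multiplicity of~$\tilde{D}$ at a point above the node corresponding to~$E$ is
  congruent to $D \cdot E$ modulo~2, and equal to it if $E$ is not a component of~$D$.
  Moreover,
  \[ 8\, D \cdot D' = \tilde{D} \cdot \tilde{D}' - 4 \sum_E (D \cdot E)(D' \cdot E). \]
\end{lemma}

\begin{proof}
  Above each~$E$ lie four $(-1)$-curves $\hat{E} \subset Y$. The map $\pi \colon Y \to S$
  has ramification index~2 along them and sends each isomorphically to~$E$. By the
  projection formula,
  \[ \pi^* D = \beta^* \tilde{D} - \sum_{\hat{E}} (D \cdot E) \hat{E}. \]
  Comparing coefficients of~$\hat{E}$ gives the first claim, and taking intersection
  numbers gives the second.
\end{proof}

Let $F_1$ and~$F_2$ be the fiber classes of the maps $S \to \BP^1$ given by $z$ and~$z'$.
Then $F_j^2 = F_j \cdot E = 0$ and $F_1 \cdot F_2 = 8$, and $F_1 + F_2$ is the hyperplane class.

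The preimage of $b_k = 0$ in $X \times X$ is the sum of the four divisors $O \times X$ and
$X \times O$, where $O$ is a $G$-orbit in~$P_k$. These are the divisors~$\tilde{C}$ for
$C \in \cG_2$. Near a point of $P_k \times P_k$, each map to~$\BP^1$ is the square of a local
coordinate, so it vanishes to order~2 on~$\hat{E}$ and to order~1 on~$E$. Hence each fibration
has six fibers of the form
\begin{equation} \label{E:fiber}
  2C + (\text{the eight curves $E$ meeting $C$}), \qquad C \in \cG_2 .
\end{equation}
Every~$E$ occurs in exactly one of the six. Adding them, we find that
\begin{equation} \label{E:even}
  \sum_E E \in 2 \Pic S .
\end{equation}

\section{Divisors as correspondences} \label{S:corr}

The holomorphic differentials on~$X$ are the products of
$\omega = (x\,dy - y\,dx)/(u_1 u_2 u_3)$ with linear forms in $x, y, u_1, u_2, u_3$.
We may therefore write
\[ J = (\C^2 \times \C^3)/H, \qquad H = \H_1(X, \Z), \]
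where $\C^2 \times \C^3$ is the space with coordinates $(z; u)$.
Suppose that a block diagonal matrix $(\gamma; M)$ preserves~$X$, where $M$ is a monomial
matrix. It multiplies~$\omega$ by $\det \gamma / \per M$, where $\per M$ is the product of
the nonzero entries of~$M$. So if $\det \gamma = \per M$, then this same matrix gives the
action on~$J$. \emph{We always represent automorphisms of~$X$ by matrices normalized in
this way.} When $M$ is diagonal we simply list its entries. The basic examples are
\[ t_0 = 1, \quad t_1 = (e_1; -1, i, i), \quad t_2 = (e_2; i, -1, i), \quad
   t_3 = (e_3; i, i, -1), \]
with $t_k^2 = s_k$ for $k = 1,2,3$; for instance $s_1 = (-1; 1, -1, -1)$.

The group~$G$ acts by four different characters on~$\C^2$ and on the three axes of~$\C^3$.
Its commutant is thus $\Mat_2(\C) \times \C^3$, whose elements we write as
$(\phi; m) = (\phi; m_1, m_2, m_3)$. We make it a Euclidean space of dimension~14 by
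\[ \langle g, h \rangle = \Re \tr(g h^*), \qquad
   \|(\phi; m)\|^2 = \|\phi\|^2 + |m_1|^2 + |m_2|^2 + |m_3|^2 , \]
where $h^*$ is the conjugate transpose. On this algebra, $h \mapsto h^*$ is the Rosati
involution. Indeed, the Hermitian form of the principal polarization is invariant under
$G$ and the~$t_k$. So the four blocks are orthogonal for it, and by Schur's lemma it is a
multiple of the standard form on~$\C^2$.

We recall the classical facts on correspondences \cite[\S11.5]{BL}. A divisor class~$T$ on
$X \times X$ induces an endomorphism~$f_T$ of~$J$, additively in~$T$. The graph of an
automorphism~$g$ induces~$g$, and for automorphisms $g, h$, the class $(g \times h)(T)$ induces
$h f_T g^{-1}$. We have $f_T = 0$ if and only if $\cO(T) \cong \cA \boxtimes \cA'$ for line
bundles $\cA, \cA'$ on~$X$. Finally, if $d_1, d_2$ and $d'_1, d'_2$ are the degrees of
$T$ and~$T'$ on the fibers of the two projections, and $\dagger$ is the Rosati involution, then
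\[ T \cdot T' = d_1 d'_2 + d_2 d'_1 - 2 \Re \tr\bigl(f_T f_{T'}^\dagger\bigr). \]

\begin{definition}
  Let $f \colon \Pic S \to \End_G J$ be the homomorphism $D \mapsto f_{\tilde{D}}$.
  Let $N$ be its kernel, and let $L \subset \Pic S$ be the subgroup generated by~$\cG$.
\end{definition}

By Lemma~\ref{L:blowup}, the degrees of~$\tilde{D}$ are $d_j = D \cdot F_j$, and
\begin{equation} \label{E:int}
  D \cdot D' = \frac{d_1 d'_2 + d_2 d'_1}{8} - \frac{\langle f(D), f(D') \rangle}{4}
               - \frac12 \sum_E (D \cdot E)(D' \cdot E).
\end{equation}
Clearly $\cG_0 \cup \cG_2 \subset N$. We now evaluate~$f$ on the remaining curves.

\begin{lemma} \label{L:curves} \strut
  \begin{enumerate}[\upshape(1)]
    \item The curves in~$\cG_1$ are the images~$C_g$ of the graphs of the 32 automorphisms
          $g \in G t_0 \cup \dots \cup G t_3$. We have $f(C_g) = g$ and $C_g \cdot F_j = 1$.
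    \item The curves in~$\cG_3$ come in twelve sets of four, indexed by the quaternions
          $\rho = e_j \pm e_k$ with $0 \le j < k \le 3$. For $C$ in the set indexed by~$\rho$,
          we have $f(C) = (\pm 2\rho/\sqrt{-2}; m)$ with $m \in 2\Z[i]^3$.
  \end{enumerate}
  All curves in~$\cG$ are defined over $\Q(i, \sqrt{2})$.
\end{lemma}

\begin{proof}
  For a nonzero real quaternion $\rho = \sum \rho_k e_k$, we have
  \[ \rho_0\, ic + \rho_1 a_1 + \rho_2 a_2 + \rho_3 a_3 = i[\rho z, z'] . \]
  So if the automorphism~$\rho$ of~$\BP^1$ lifts to~$X$, then the preimage of this hyperplane
  section is the union of the graphs of the eight lifts. The components of the section
  correspond to the orbits of~$G$ on the lifts, under conjugation, and the value of~$f$ on a
  component is the sum of the matrices in its orbit.

  For~$\cG_1$ we take $\rho = e_k$. The lifts form the coset~$G t_k$ and commute with~$G$.
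  This proves~(1).

  For~$\cG_3$ we take $\rho = e_j \pm e_k$, and put $\gamma = \rho/\sqrt{-2}$, so that
  $\det \gamma = -1$. Conjugation by~$\rho$ permutes $e_1, e_2, e_3$ up to sign, by a
  transposition. Since it is a rotation, the three signs have product~$-1$. From
  $q_l(\gamma z) = -[\rho^{-1} e_l \rho z, z]$ we see that $\gamma$ permutes $q_1, q_2, q_3$
  by the same transposition, with signs of product~$+1$. Taking square roots, we find that the
  normalized lifts have the form $(\pm\gamma; M)$, where $M$ is a monomial matrix of that
  shape whose nonzero entries are fourth roots of unity with product~$-1$. Conjugation by~$G$
  can do just one thing, namely negate both off-diagonal entries of~$M$. So there are four
  orbits of length two, and the sum over an orbit is $(\pm 2\gamma; m)$ with $m$ twice the
  diagonal of~$M$. This proves~(2).

  All these matrices, the points of the sets~$P_k$ and the map of Lemma~\ref{L:quot} are defined
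  over $\Q(i, \sqrt{2})$, which gives the last statement.
\end{proof}

\section{Endomorphisms coming from divisors} \label{S:image}

By the discriminant of a lattice we mean the determinant of a Gram matrix.

\begin{definition}
  Let $\cM \subset \Mat_2(\C)$ be the lattice spanned by
  \[ e_0,\ e_1,\ e_2,\ e_3,\ \tfrac12(e_0 + e_1 + e_2 + e_3) \quad\text{and}\quad
     (e_j \pm e_k)/\sqrt{-2} \quad (0 \le j < k \le 3), \]
  and let $\Omega = \cM \times \Z[i]^3$.
\end{definition}

The eight vectors $e_k$, $i e_k$ are orthogonal, of squared length~2. Hence the two groups of
generators span two orthogonal copies of the root lattice~$D_4$. In particular $\cM$ is even, and
\begin{equation} \label{E:discM}
  \disc \Omega = \disc \cM = 2^4 .
\end{equation}

\begin{lemma} \label{L:lower}
  We have $2\Omega \subset f(L)$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{L:curves}, the group $f(L)$ contains $1 + s_1 = (0; 2, 0, 0)$ and
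  $(1 + s_1) t_2 = (0; 2i, 0, 0)$. Permuting the indices cyclically, we get all of
  $0 \times 2\Z[i]^3$. Modulo this subgroup, twice the generators of~$\cM$ are given by the
  elements~$2 t_k$, by
  \[ t_0 + t_1 + t_2 + t_3 = (e_0 + e_1 + e_2 + e_3; 2i, 2i, 2i), \]
  and, up to sign, by the values of~$f$ on~$\cG_3$.
\end{proof}

\begin{lemma} \label{L:upper}
  Let $g = (\phi; m) \in \End_G J$. Then $g \in \Omega$. If $m \in 2\Z[i]^3$, then
  $g \in 2\Omega$.
\end{lemma}

\begin{proof}
  The involution $\iota = s_1 s_2 s_3 = (-1; 1, 1, 1)$ has no fixed points on~$X$. A connected
  unramified double cover of a compact Riemann surface is obtained by cutting the base along a
  nonseparating loop and gluing two copies. So its first homology has a basis consisting of two
  invariant classes and of pairs of classes swapped by the involution \cite[\S12.4]{BL}.
  It follows that the lattice $H^- = H \cap \C^2$ of anti-invariant classes equals
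  $(1 - \iota) H$.

  Let $\cE = \{\psi \in \Mat_2(\C) : \psi H^- \subset H^-\}$. Clearly $\phi \in \cE$.
  If $m = 0$, then
  \[ \phi H^- = g (1 - \iota) H = 2 g H \subset 2 H^-, \quad\text{so}\quad \phi \in 2\cE . \]
  By Lemma~\ref{L:lower}, this applies to every element of $2\cM \times 0$, and therefore
  $\cM \subset \cE$. In particular $\cE$ contains the scalar $\sqrt{-2} = -2e_0/\sqrt{-2}$.
  So $H^-$ is free of rank~2 over the principal ideal domain $\Z[\sqrt{-2}]$, and $\cE$ is
  conjugate in $\Mat_2(\C)$ to $\Mat_2(\Z[\sqrt{-2}])$. Conjugation preserves volume, so
  $\disc \cE = 2^4$. Now~\eqref{E:discM} shows that $\cE = \cM$.

  The group $\End_G J$ is discrete and contains the lattice~$2\Omega$ of full rank, so
  $m_k \in \Q(i)$. As an eigenvalue of an endomorphism of~$H$, the number~$m_k$ is an algebraic
  integer. Thus $g \in \Omega$. For the last claim, Lemma~\ref{L:lower} allows us to subtract
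  $(0; m)$, and the case $m = 0$ was treated above.
\end{proof}

\begin{prop} \label{P:image}
  We have $f(\Pic S) = f(L)$, and this group contains~$2\Omega$ with index~8.
\end{prop}

\begin{proof}
  Let $I = \{f(D) : D \in \Pic S,\ D \cdot F_1 = 0\}$. Subtracting multiples of the
  conic~$C_{t_0}$, we see that $f(\Pic S) = \Z + I$. The group~$I$ is stable under left
  multiplication by~$t_k$, because $\mathrm{id} \times t_k$ descends to an automorphism of~$S$
  fixing~$F_1$. By~\eqref{E:even}, the number $\sum_E (D \cdot E)^2$ is always even.
  Since $D^2$ is an integer, \eqref{E:int} gives
  \begin{equation} \label{E:mod4}
    \|\phi\|^2 + |m_1|^2 + |m_2|^2 + |m_3|^2 \equiv 0 \pmod 4
    \qquad \text{for all } g = (\phi; m) \in I .
  \end{equation}
  We shall multiply by $1 - t_1 = (1 - e_1; 2, 1 - i, 1 - i)$ and its analogues.

  \smallskip\noindent
  {\bf Step 1:} \emph{If $1 + i$ divides all three~$m_k$, then the number of~$m_k$ not
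  divisible by~$2$ is even.}
  Lemma~\ref{L:upper}, applied to $(1 - t_1) g$, gives $(1 - e_1)\phi \in 2\cM$. As $\cM$ is even
  and $(1 - e_1)/\sqrt{2}$ is unitary, we get $2\|\phi\|^2 \in 8\Z$. So 4 divides
  $\sum |m_k|^2$ by~\eqref{E:mod4}, which is the claim.

  \smallskip\noindent
  {\bf Step 2:} \emph{All three~$m_k$ are always divisible by $1 + i$.}
  Otherwise, since $\|\phi\|^2$ is even, \eqref{E:mod4} shows that exactly two of them are prime
  to $1 + i$. If $m_j$ is one of the two, then the last three entries of $(1 - t_j) g \in I$ are
  divisible by $1 + i$, and exactly one is not divisible by~2. This contradicts Step~1.

  \smallskip
  The two steps say that $m$ is congruent modulo~2 to the $\C^3$-part of one of the
  elements $1 - t_k$ with $0 \le k \le 3$. By Lemma~\ref{L:upper}, we then have
  $g \equiv 1 - t_k \bmod 2\Omega$. Hence every element of $f(\Pic S)$ is congruent
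  modulo~$2\Omega$ to one of the eight elements $t_k$, $1 - t_k$. These lie in~$f(L)$, and
  their $\C^3$-parts are distinct modulo~2. We conclude by Lemma~\ref{L:lower}.
\end{proof}

\section{The Picard Group} \label{S:Pic}

It remains to find the kernel~$N$ of~$f$. Consider the subgroups
\[ N_0 = \langle F_1, F_2, \cG_0 \rangle \ \subset\ N_1 = \langle \cG_0, \cG_2 \rangle
   \ \subset\ N; \]
the first inclusion comes from~\eqref{E:fiber}. The Gram matrix of the 50 generators of~$N_0$
has determinant $-8^2 \cdot 2^{48} = -2^{54}$, so they form a basis of~$N_0$.
The parity map
\[ \nu \colon N \To \F_2^{48}, \qquad D \longmapsto (D \cdot E \bmod 2)_E , \]
vanishes on~$N_0$.

\begin{lemma} \label{L:N1}
  The group $N_1/N_0$ has order~$2^9$, and $\nu$ is injective on it.
\end{lemma}

\begin{proof}
  This group is generated by the twelve curves in~$\cG_2$ and is killed by~2. For each~$k$,
  the sum of the four curves in $b_k = 0$ differs from the hyperplane class by exceptional
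  curves, so it lies in~$N_0$. The order is therefore at most~$2^9$.

  The two $G$-orbits in~$P_k$ divide $P_k \times P_k$, and hence the corresponding 16~nodes,
  into a $2 \times 2$ array of blocks. The map~$\nu$ sends the four curves to the
  characteristic functions of the two rows and the two columns, which span a space of
  dimension~3. So $\nu(N_1)$ has order~$2^9$.
\end{proof}

\begin{prop} \label{P:kernel}
  We have $N \subset L$, $[N : N_0] = 2^{12}$ and $\ker \nu = N_0$.
\end{prop}

\begin{proof}
  Let $D$ be a divisor with class in~$N$, and write $\cO(\tilde{D}) \cong \cA \boxtimes \cA'$.
  The group~$G$ acts on~$\cO(\tilde{D})$ through its action on rational functions, so the
  classes of $\cA$ and~$\cA'$ are $G$-invariant. A lift of an automorphism to a line bundle is
  unique up to a scalar. Hence $s_k$ acts as $\sigma_k \boxtimes \sigma'_k$, for lifts
  $\sigma_k, \sigma'_k$ of~$s_k$ to $\cA$ and~$\cA'$. We scale them so that $\sigma_k$, and then
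  also~$\sigma'_k$, is an involution. There are signs $\eps_{jk} = \eps_{kj}$ such that
  \[ \sigma_j \sigma_k = \eps_{jk} \sigma_k \sigma_j, \qquad
     \sigma'_j \sigma'_k = \eps_{jk} \sigma'_k \sigma'_j ; \]
  the same sign occurs in both relations because $G$ is abelian.

  Let $\mu(p,p')$ denote the multiplicity of~$\tilde{D}$ at $(p,p') \in P_k \times P_k$.
  Looking at the leading form of a local equation, we see that $s_k$ acts on the fiber
  of~$\cO(\tilde{D})$ at this point by $(-1)^{\mu(p,p')}$. On the other hand, the scalars by
  which $\sigma_k$ acts on the fibers of~$\cA$ at $p$ and at~$s_j p$ differ by the
  factor~$\eps_{jk}$. Therefore
  \begin{equation} \label{E:eps}
    \eps_{jk} = (-1)^{\mu(p,p) + \mu(s_j p, p)} \qquad \text{for every } p \in P_k .
  \end{equation}
  By Lemma~\ref{L:blowup}, it follows that $\eps = (\eps_{12}, \eps_{13}, \eps_{23})$ is a
  homomorphism $N \to \{\pm 1\}^3$ that factors through~$\nu$.

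  \smallskip\noindent
  {\bf Step 1:} \emph{The kernel of~$\eps$ is~$N_1$.}
  It contains~$N_1$ by~\eqref{E:eps}. Conversely, if $\eps(D)$ is trivial, then our lifts
  define actions of~$G$ on $\cA$ and~$\cA'$. By Hilbert's Theorem~90, both bundles have nonzero
  invariant rational sections. Their product is an invariant rational function~$h$ with
  \[ \tilde{D} + \operatorname{div} h = A \times X + X \times A', \]
  where $A$ and~$A'$ are $G$-invariant divisors on~$X$. Since $h$ is a function on~$S$, the
  divisor~$D$ is linearly equivalent to a combination of components of fibers of the two
  fibrations. So its class is in~$N_1$.

  \smallskip\noindent
  {\bf Step 2:} \emph{The restriction of~$\eps$ to $N \cap L$ is surjective.}
  Let $D$ be the sum of the four conics~$C_g$ with
  $g \in \langle t_1 \rangle = \{1, t_1, s_1, s_1 t_1\}$. As $t_1^4 = 1$ and $1$ is not an
  eigenvalue of~$t_1$, we have $f(D) = 1 + t_1 + t_1^2 + t_1^3 = 0$. Here $\mu(p,p')$ is the
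  number of $g \in \langle t_1 \rangle$ with $g p = p'$. On $P_1 \times P_1$ this number is even,
  since $s_1$ fixes~$P_1$ pointwise. Now let $p \in P_2$. The matrix~$e_1$ swaps the two zeros
  of~$q_2$, so only $g = 1$ and $g = s_1$ preserve the orbit~$G p$. The stabilizer of~$p$ in~$G$
  is $\langle s_2 \rangle$, so $\mu(p,p) = 1$ and $\mu(s_3 p, p) = 0$. Thus $\eps(D) = (1, 1, -1)$.
  In the same way, $t_2$ and~$t_3$ give $(1, -1, 1)$ and $(-1, 1, 1)$.

  \smallskip
  Since $N_1 \subset L$, the two steps show that $N \subset L$, that $[N : N_1] = 8$ and that
  $\ker \nu \subset N_1$. Lemma~\ref{L:N1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Propositions \ref{P:image} and~\ref{P:kernel} show that $\Pic S = L$ and that this group has
  rank $14 + 50 = 64$. A torsion class is killed by $f$ and by~$\nu$, so it lies in the free
  group~$N_0$ and is zero. The curves in~$\cG$ are defined over~$\Qbar$, so the injection
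  $\Pic S_{\Qbar} \to \Pic S$ is an isomorphism.

  Put $V = \H^{1,0}(X)$. The space $\H^{1,1}(S) = \H^{1,1}(Y)^G$ is the direct sum of
  $N_0 \otimes \C$ and two copies of $(V \otimes \overline{V})^G$, by the K\"unneth formula.
  The latter space has dimension $2^2 + 1 + 1 + 1 = 7$, so $\dim \H^{1,1}(S) = 64$.

  Finally, $\disc \Pic S$ is the product of $\disc N$ and the discriminant of the orthogonal
  projection of $\Pic S$ to $(N \otimes \Q)^\perp$. By Proposition~\ref{P:kernel},
  \[ \disc N = -2^{54}/(2^{12})^2 = -2^{30}. \]
  By~\eqref{E:int}, the projection is isometric to $\frac12 f(\Pic S)$ with the sign of the form
  reversed. This lattice has rank~14 and contains~$\Omega$ with index~8, so its discriminant is
  $2^4/8^2 = 2^{-2}$. The product is~$-2^{28}$.
\end{proof}

The proof also gives the relations among the generators, and with them the Galois action.

\begin{cor} \label{C:Galois}
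  The absolute Galois group of~$\Q$ acts on $\Pic S_{\Qbar}$ through
  $\Gal(\Q(i, \sqrt{2})/\Q)$. As a Galois module, $\Pic S_{\Qbar}$ is the quotient of the
  permutation module~$\Z^{\cG}$ by the kernel of the map
  \[ \Z^{\cG} \To \Z^2 \times \Omega \times \Z^{48}, \qquad
     D \longmapsto \bigl(D \cdot F_1,\, D \cdot F_2,\, f(D),\, (D \cdot E)_E\bigr). \]
\end{cor}

\begin{proof}
  The set~$\cG$ is Galois stable, and its members are defined over $\Q(i, \sqrt{2})$ by
  Lemma~\ref{L:curves}. A divisor in the kernel has its class in $\ker \nu = N_0$ and is
  orthogonal to~$N_0$, so its class is zero. The converse is clear.
\end{proof}

The statement to which saturation is reduced in~\cite{ST} is now a consequence.

\begin{cor}
  The canonical class of~$S$ is primitive in $\Pic S$.
\end{cor}

\begin{proof}
  By adjunction, $K_S$ is the hyperplane class $F_1 + F_2$. If $K_S = nD$, then
  $f(D) = 0$ and $D \cdot E = 0$ for all~$E$. So $D \in N_0$, which forces $n = \pm 1$.
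\end{proof}

\end{document}
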